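\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\newline\hspace*{\fill}{$\Box$}\\}

\begin{document}
\title{Explicit exponential lower bounds for independent systems of
word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We turn a periodicity lemma, akin to results of Safin and Button on triple products,
into a construction of independent systems of word equations: for every
$n\ge 3$ there is an independent system of at least $3^n/(36\sqrt n)$
constant free equations in $n$ unknowns, both in free monoids and in free
semigroups. This answers a question of Choffrut and Karhum\"aki, the
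previous lower bounds being of order $n^4$ and $n^3$ respectively. We also
obtain decreasing chains of length $3^{n-2}$, and languages whose smallest
test set is exponential in the size of the alphabet. In the other direction,
a system whose independence is witnessed by morphisms of the kind we use has
at most $2^{O(n^2)}$ equations, however long these equations are.
\end{abstract}

\section{Introduction}

A word equation in a finite set $X$ of unknowns is a formal equality $U=V$
between two words over $X$ (constants are not allowed in this paper). A
solution is a morphism $h$ from the free monoid $X^*$ to a free monoid such
that $h(U)=h(V)$. A basic question is how many conditions can be imposed on
$n$ words in this way. In the 1970s Ehrenfeucht conjectured that every
language over a finite alphabet has a finite test set, and it was shown in
\cite{cuka} that this is the same as saying that every system of word
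equations is equivalent to a finite subsystem. The conjecture was proved by
Albert and Lawrence \cite{al1} and by Guba \cite{gub}. Both proofs go through
Hilbert's basis theorem and say nothing about the size of the subsystem.
This size is measured as follows.

\begin{defn}
A system of equations $E_1,\ldots ,E_m$ is {\bf independent} if there are
morphisms $h_1,\ldots ,h_m$ such that $h_i$ solves $E_j$ exactly when
$i\neq j$. It is a {\bf decreasing chain} if there are morphisms
$h_1,\ldots ,h_m$ such that $h_i$ solves $E_1,\ldots ,E_{i-1}$ but not
$E_i$. In either case we call the $h_i$ {\bf witnesses}.
\end{defn}
Thus a system is independent when no proper subsystem has the same solutions,
and an independent system is a decreasing chain in any order. If we insist
that no unknown is sent to the empty word then we obtain the corresponding
notions for free semigroups.

In a free group there are arbitrarily large independent systems in three
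unknowns \cite{al2}, because a commutator vanishes as soon as either of its
entries does. Without inverses the situation is quite different. Nowotka and
Saarela showed in \cite{ns} that an independent system in three unknowns with
a non periodic solution has at most 17 equations. For four or more unknowns
we know of no upper bound depending only on $n$, although for certain systems
there are bounds in terms of the lengths of the equations \cite{saa,hz}.

As for examples, Karhum\"aki and Plandowski gave in \cite{kp} independent
systems of order $n^4$ in free monoids and of order $n^3$ in free semigroups.
The same orders of growth appear for decreasing chains in \cite{ks} and, to
our knowledge, they have not been exceeded since. In Section 7 of \cite{ck},
Choffrut and Karhum\"aki asked whether there are independent systems in free
monoids or free semigroups whose size is exponential in the number of
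unknowns.

In this paper we show that there are, in both settings. More precisely, for
$n\ge 3$ and $1\le r\le n-2$ we construct an independent system of
$\binom{n-2}{r}2^r$ equations in $n$ unknowns which has a non periodic
solution. For the best choice of $r$ this number is at least
$3^n/(36\sqrt n)$, so that not even $2^n$ is an upper bound. We also obtain
decreasing chains of length $3^{n-2}$ and exponential lower bounds for test
sets. We do not decide whether independent systems in $n$ unknowns have
bounded size. However we do prove a bound of $2^{O(n^2)}$, independent of the
lengths of the equations, when the witnesses are built by repeatedly adjoining
powers as ours are.

Our construction uses periodicity, as does the work on product set growth by Safin \cite{saf} for
free groups (following Razborov \cite{raz}) and by Button \cite{but} for free
products and limit groups. There one studies collisions $u_1wu_2=v_1wv_2$ and
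shows that they force periodicity. In particular Theorem 2.10 of \cite{but}
says that if $p$ is a period in a free product then the exponents can be read
off from $p^iwp^j$, unless $p$ and $w$ generate a cyclic or dihedral group.
In those papers collisions are the obstacle, whereas here they are the
equations. The collision $p^iwp^j=p^jwp^i$ says that either $i=j$ or $w$
commutes with $p$, so it expresses a disjunction and can play the part of the
missing commutator. It is well known that disjunctions of word equations can
be expressed using extra unknowns (see \cite{kmp}), but there the values of
the extra unknowns depend on the equations being combined. The point of our
construction is that one extra unknown, with one value, serves for
arbitrarily many disjunctions at once.

Section 2 contains the construction for free monoids, and in Section 3 we
transfer it to free semigroups and to test sets. The upper bound is proved in
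Section 4, which closes with some questions on the gap that remains.

\section{Exponential independence in free monoids}

We need only a few standard facts about words, which can be found in Chapter 1
of \cite{lot}. Write $|w|$ for the length of the word $w$ and $\varepsilon$
for the empty word. Every non empty word is a power of a unique primitive
word, its {\bf root}, and the words commuting with it are exactly the powers
of this root. Two commuting words of the same length are equal. A morphism is
{\bf periodic} if the images of the unknowns are all powers of one word.

We say that $h$ {\bf fails} an equation if it does not solve it. The equation
$U=V$ is {\bf balanced} if each unknown occurs as often in $U$ as in $V$, in
which case $|h(U)|=|h(V)|$ for every morphism $h$.

The following is an analogue of part of \cite{but} Theorem 2.10. In a free
monoid there is neither cancellation nor a dihedral case, and so the proof is
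immediate.

\begin{lem}\label{coll}
Let $p$ and $w$ be words and let $i,j\ge 0$. Then $p^iwp^j=p^jwp^i$ if and
only if $i=j$ or $pw=wp$.
\end{lem}
\begin{proof}
Either condition clearly gives the equality. Conversely suppose that the
equality holds with $i\neq j$ and $p\neq\varepsilon$. On cancelling at both
ends we get $p^ew=wp^e$ for $e=|i-j|>0$, so $p$ and $w$ are both powers of
the root of $p^e$.
\end{proof}

We intend to apply this with $p^i$ as the value of a new unknown. As this
unknown is shared by all the equations of a system, they must all use the same
word $p$. Our next step is therefore to encode every equation of a system as a
rotational symmetry of a single word.

\begin{lem}\label{common}
Let $E_1,\ldots ,E_m$ be balanced equations, where $E_j$ is $U_j=V_j$. Then
there is a word $C$ in the same unknowns, with factorisations $C=A_jB_j$ for
$1\le j\le m$, such that a morphism $h$ solves $E_j$ if and only if $h(A_j)$
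commutes with $h(C)$. Each of $A_j$ and $B_j$ is a product of one or more of
the words $U_i$ and $V_i$.
\end{lem}
\begin{proof}
Take distinct primes $q_1,\ldots ,q_m$ and put $N=q_1\cdots q_m$ and
$N_j=N/q_j$. For $r\in\Z$ we set
\[W_r=W_{r,1}W_{r,2}\cdots W_{r,m},\quad\mbox{where}\quad
W_{r,i}=\left\{\begin{array}{ll}
V_i&\mbox{if $q_i$ divides $r$,}\\
U_i&\mbox{otherwise,}\end{array}\right.\]
so that $W_{r+N}=W_r$. Now let
\[C=W_0W_1\cdots W_{N-1},\quad A_j=W_0\cdots W_{N_j-1},\quad
B_j=W_{N_j}\cdots W_{N-1}.\]
The word $h(A_j)$ commutes with $h(C)=h(A_j)h(B_j)$ exactly when
$h(A_jB_j)=h(B_jA_j)$, and we have
\[B_jA_j=W_{N_j}W_{N_j+1}\cdots W_{N_j+N-1}.\]
The equations are balanced, so $|h(W_{r,i})|$ does not depend on $r$. Hence we
can compare $h(A_jB_j)$ and $h(B_jA_j)$ factor by factor, finding that they are
equal if and only if
\[h(W_{r,i})=h(W_{r+N_j,i})\mbox{ for all $r$ and $i$}.\]
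When $i\neq j$ this is automatic, because $q_i$ divides $N_j$. When $i=j$ each
of the two words is $U_j$ or $V_j$, and for $r=0$ they are $V_j$ and $U_j$
since $q_j$ does not divide $N_j$. Thus the condition is that
$h(U_j)=h(V_j)$.
\end{proof}

We now show that one new unknown $y$ lets us split each equation and each
morphism into three. Keeping the notation of Lemma \ref{common}, let $E_j^0$
be the equation $E_j$, and for $s=1,2$ let $E_j^s$ be the balanced equation
\[y\,(A_jyB_j)\,C^{3-s}=C^{3-s}\,(A_jyB_j)\,y.\]
Given a morphism $h$ on the old unknowns and $k\in\{0,1,2\}$, let $h^k$ be the
extension of $h$ which sends $y$ to $h(C)^k$. The shape of these equations is
modelled on the equation $yaybab=abayby$ with constants $a$ and $b$, whose two
solutions $\varepsilon$ and $ab$ are familiar from the study of equations in
one unknown (see \cite{lp,ns}).

\begin{prop}\label{step}
For $s,k\in\{0,1,2\}$, the morphism $h^k$ fails $E_j^s$ if and only if $h$
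fails $E_j$ and $s\in\{0,k\}$.
\end{prop}
\begin{proof}
This is clear for $s=0$, so take $s\in\{1,2\}$. Put $\alpha=h(A_j)$,
$\beta=h(B_j)$, $p=h(C)=\alpha\beta$ and $w=\alpha p^k\beta$. On applying
$h^k$, the equation $E_j^s$ becomes
\[p^kwp^{3-s}=p^{3-s}wp^k.\]
By Lemma \ref{coll} this holds if and only if $k=3-s$ or $w$ commutes with
$p$.

As $|w|=(k+1)|p|$, the word $w$ commutes with $p$ exactly when $w=p^{k+1}$.
This says that $\alpha p^k\beta=p^k\alpha\beta$, or equivalently
$\alpha p^k=p^k\alpha$. A second application of Lemma \ref{coll} shows that
this happens if and only if $k=0$ or $\alpha$ commutes with $p$, and by
Lemma \ref{common} the last condition means that $h$ solves $E_j$.

Consequently $h^k$ fails $E_j^s$ precisely when $h$ fails $E_j$ and $k$ is
neither $0$ nor $3-s$. The only remaining value of $k$ is $s$.
\end{proof}

The new equations are again balanced, so the process can be repeated. For
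$\sigma,\tau\in\{0,1,2\}^d$ we write $\sigma\le\tau$ if
$\sigma_i\in\{0,\tau_i\}$ for every $i$, and we call the number of non zero
entries of $\sigma$ its {\bf weight}. Observe that $\sigma\le\tau$ forces
$\sigma$ either to equal $\tau$ or to have smaller weight.

\begin{thm}\label{main}
For every $d\ge 0$ there are balanced equations $E_\sigma$ in the $d+2$
unknowns $x_1,x_2,y_1,\ldots ,y_d$ and morphisms $h_\tau$ to $\{a,b\}^*$,
indexed by $\sigma,\tau\in\{0,1,2\}^d$, such that
\[h_\tau\mbox{ fails }E_\sigma\mbox{ if and only if }\sigma\le\tau .\]
Every $h_\tau$ sends $x_1$ to $a$ and $x_2$ to $b$.
\end{thm}
\begin{proof}
When $d=0$ we take the equation $x_1x_2=x_2x_1$ and the morphism
$x_1\mapsto a$, $x_2\mapsto b$, which fails it. To pass from $d$ to $d+1$,
apply Lemma \ref{common} to all $3^d$ equations $E_\sigma$ together. With
$y=y_{d+1}$, put $E_{(\sigma,s)}=E_\sigma^s$ and $h_{(\tau,k)}=h_\tau^k$. By
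Proposition \ref{step}, the morphism $h_{(\tau,k)}$ fails $E_{(\sigma,s)}$ if
and only if $\sigma\le\tau$ and $s\in\{0,k\}$, as required.
\end{proof}

Our main result follows by restricting to a single weight.

\begin{co}\label{indep}
Let $n\ge 3$ and $1\le r\le n-2$. Then there is an independent system of
$\binom{n-2}{r}2^r$ balanced equations in $n$ unknowns which has a non
periodic solution. For some $r$ its size is at least $3^n/(36\sqrt n)$.
Moreover there is a decreasing chain of $3^{n-2}$ equations in $n$ unknowns.
\end{co}
\begin{proof}
Put $d=n-2$ and take the $\binom{d}{r}2^r$ equations $E_\sigma$ with $\sigma$
of weight $r$. If $\tau$ also has weight $r$ then $h_\tau$ fails $E_\sigma$
exactly when $\sigma=\tau$, so this system is independent. As $r\ge 1$, all of
its equations are solved by the non periodic morphism $h_{(0,\ldots ,0)}$.

The weight of a uniformly random element of $\{0,1,2\}^d$ has mean $2d/3$ and
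variance $2d/9$. By Chebyshev's inequality it differs from its mean by less
than $\sqrt d$ with probability at least $7/9$, and there are at most
$2\sqrt d+1\le 3\sqrt d$ integers in this range. Hence
\[\max_r\binom{d}{r}2^r\ge\frac{7\cdot 3^d}{27\sqrt d}\ge
\frac{3^n}{36\sqrt n},\]
and the maximum is not attained at $r=0$.

For the chain, list all $3^d$ equations so that the weights do not increase.
Then $h_\tau$ fails $E_\tau$, and any other equation that it fails has smaller
weight and so comes later in the list.
\end{proof}

For instance $n=9$ and $r=5$ give 672 independent equations, which is more
than $2^9$.\\
\hfill\\
Note: The primes in Lemma \ref{common} are only needed to reach the base 3.
Given balanced equations $U_j=V_j$ for $1\le j\le m$, let $P=U_1\cdots U_m$
and let $L_j$ be this product with its $j$th factor replaced by $V_j$. The
words $h(L_j)$ and $h(P)$ have equal length, so they commute exactly when $h$
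solves the $j$th equation. Now extend $h$ by $y\mapsto h(P)^k$ with
$k\in\{0,1\}$ and consider
\[yL_j=L_jy\qquad\mbox{and}\qquad yL_jP=PL_jy.\]
By Lemma \ref{coll} both equations hold if $h$ solves $U_j=V_j$. If it does
not then the first one fails just for $k=1$ and the second just for $k=0$.
Thus each new unknown doubles the size of a balanced independent system, which
already gives $2^{n-2}$ equations in $n$ unknowns.

\section{Other settings with exponential lower bounds}

The witnesses in Section 2 make essential use of the empty word, and the
earlier lower bounds for free semigroups were smaller than those for free
monoids. However in our case the empty word can be hidden by attaching a
letter to each unknown $y_i$.

\begin{prop}\label{semi}
Theorem \ref{main} and Corollary \ref{indep} hold in free semigroups. In other
words, we can arrange that no $h_\tau$ sends an unknown to $\varepsilon$.
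\end{prop}
\begin{proof}
Call a word in the unknowns {\bf good} if it begins with $x_1$ and if every
occurrence of every $y_i$ in it is immediately followed by $x_1$. A product of
good words is good. We first repeat the proof of Theorem \ref{main} in such a
way that both sides of every equation are good, using the fact that
multiplying both sides of an equation by $x_1$, on the left or on the right,
changes neither its solutions nor its balance.

For $d=0$ we use $x_1x_1x_2=x_1x_2x_1$. In the inductive step, the words
$A_j$, $B_j$ and $C$ are good by the last sentence of Lemma \ref{common}. For
$s=1,2$ we replace $E_j^s$ by
\[x_1yA_jyB_jC^{3-s}x_1=x_1C^{3-s}A_jyB_jyx_1.\]
Here each occurrence of $y$ is followed by $A_j$, by $B_j$ or by $x_1$, so
both sides are good.

Now for a good word $U$, let $U'$ be the result of replacing every factor
$y_ix_1$ in $U$ by $y_i$. Let $h'_\tau$ agree with $h_\tau$ on $x_1$ and
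$x_2$, and send each $y_i$ to the non empty word $h_\tau(y_i)a$. Then
$h'_\tau(U')=h_\tau(U)$, so $h'_\tau$ solves the balanced equation $U'=V'$ if
and only if $h_\tau$ solves $U=V$. This gives Theorem \ref{main} for free
semigroups, and the proof of Corollary \ref{indep} is unchanged.
\end{proof}

We next return to Ehrenfeucht's original formulation. A subset $T$ of a
language $L$ is a {\bf test set} for $L$ if any two morphisms which agree on
every word of $T$ also agree on every word of $L$. The usual passage from
equations to languages doubles the alphabet, but Lemma \ref{common} allows us
to manage with two extra letters.

\begin{co}\label{test}
For every $n\ge 5$ there is a finite language over an alphabet of $n$ letters
which has at least $3^n/(324\sqrt n)$ words and has no test set other than
itself.
\end{co}
\begin{proof}
By Corollary \ref{indep} there is an independent system $E_1,\ldots ,E_m$ of
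balanced equations in $n-2$ unknowns with $m\ge 3^n/(324\sqrt n)$. Let
$h_1,\ldots ,h_m$ be its witnesses and take $C$ and the $A_j$ from
Lemma \ref{common}. Our alphabet consists of the unknowns together with new
letters $z$ and $z'$, and our language consists of the words $zA_jz'$. Extend
$h_i$ to morphisms $f_i$ and $g_i$ by setting
\[f_i(z)=g_i(z')=h_i(C),\qquad f_i(z')=g_i(z)=\varepsilon .\]
Then $f_i(zA_jz')=h_i(C)h_i(A_j)$ and $g_i(zA_jz')=h_i(A_j)h_i(C)$, and these
are equal exactly when $i\neq j$. Thus the $m$ words are distinct and none of
them can be left out of a test set.
\end{proof}

By the defect theorem (see \cite{lot} Chapter 1), $n$ words which satisfy a
non trivial equation lie in a free submonoid of rank at most $n-1$. One might
hope that a very large independent system would force a greater loss of rank,
but even exponentially many equations need not do so.

\begin{co}
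For every $n\ge 4$ there is an independent system of at least
$3^n/(108\sqrt n)$ equations in $n$ unknowns having a solution which sends
$n-1$ of the unknowns to distinct letters.
\end{co}
\begin{proof}
Take the largest system from Corollary \ref{indep} in $n-1$ unknowns, with
witnesses $h_i$, and apply Lemma \ref{common}. For a new unknown $z$, the
equations $zA_j=A_jz$ are independent, as we see on extending $h_i$ by
$z\mapsto h_i(C)$. They are all solved by any morphism which sends $z$ to
$\varepsilon$.
\end{proof}

\section{Witnesses without larger systems}

It is natural to ask whether a more economical use of Lemma \ref{coll}, with
more exponents or with the same unknown reused many times, could produce
arbitrarily large independent systems in a fixed number of unknowns. We show
here that this is impossible for witnesses of the following kind.

\begin{defn}
A {\bf tower} of height $d$ is a sequence of words $C_1,\ldots ,C_d$, where
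$C_i$ involves only the unknowns $x_1,x_2,y_1,\ldots ,y_{i-1}$. A morphism $h$
{\bf belongs} to the tower if $h(x_1)=a$, $h(x_2)=b$ and each $h(y_i)$ is a
power of $h(C_i)$.
\end{defn}

There is no restriction on the exponents. Towers are the positive analogue of
the iterated extensions of centralisers which occur in the theory of limit
groups. The morphisms in Theorem \ref{main} all belong to one tower, with
$C_i$ being the word $C$ that was used when $y_i$ was introduced.

We will encode words as polynomials and look at the terms of lowest degree, as
is done by Saarela in \cite{saa}. The bounds obtained there depend on the
lengths of the equations. What removes this dependence here is that a periodic
unknown can be eliminated at the price of only two copies of its period.

For a word $w=w_1\cdots w_l$ over $\{a,b\}$ put
$\Pi(w)=\sum_i\nu(w_i)t^{i-1}$, where $\nu(a)=1$ and $\nu(b)=2$. This
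polynomial determines $w$ and we have $\Pi(uv)=\Pi(u)+t^{|u|}\Pi(v)$. In
particular if $u$ and $v$ commute then
\begin{equation}\label{comm}
(1-t^{|v|})\,\Pi(u)=(1-t^{|u|})\,\Pi(v).
\end{equation}

Fix a tower of height $d$ and let $\mathcal H$ be the set of morphisms
belonging to it which send no unknown to $\varepsilon$. Thus
\begin{equation}\label{len}
0<|h(C_i)|\le |h(y_i)|\mbox{ for all $i$ and all }h\in\mathcal H.
\end{equation}
We call $\ell(h)=(|h(y_1)|,\ldots ,|h(y_d)|)\in\R^d$ the {\bf length vector}
of $h$. For each word $W$ in the unknowns there is an affine function
$\lambda_W$ on $\R^d$, with integer coefficients, such that
$|h(W)|=\lambda_W(\ell(h))$.

By a {\bf layer} we mean a finite sequence
$(\phi_1,z_1),\ldots ,(\phi_q,z_q)$, where each $z_j$ is an unknown and each
$\phi_j$ is an affine function on $\R^d$ with integer coefficients, such that
\[\phi_j+\lambda_{z_j}\le\phi_{j+1}\mbox{ at $\ell(h)$, for all $j<q$ and all }
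h\in\mathcal H.\]
One can think of a layer as a word with gaps, in which $z_j$ occupies the
interval from $\phi_j$ to $\phi_j+\lambda_{z_j}$. Its {\bf value} at $h$ is
the Laurent polynomial
\[\sum_j t^{\phi_j(\ell(h))}\,\Pi(h(z_j)).\]
A word $W=z_1\cdots z_q$ can be {\bf laid out from} any such function $\phi$
by taking $\phi_j=\phi+\lambda_{z_1\cdots z_{j-1}}$. This gives a layer whose
value at $h$ is $t^{\phi(\ell(h))}\Pi(h(W))$.

\begin{lem}\label{layers}
For any equation $E$ there are $2^{d+1}$ layers, each equipped with a sign and
each involving only $x_1$ and $x_2$, such that $h\in\mathcal H$ solves $E$ if
and only if the signed sum of their values at $h$ is zero.
\end{lem}
\begin{proof}
We start with the two sides of $E$, laid out from 0 and given opposite signs.
We then eliminate $y_d,y_{d-1},\ldots ,y_1$ in turn, doubling the number of
layers each time.

Suppose that $\Lambda$ is a layer involving only $x_1,x_2,y_1,\ldots ,y_i$,
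and write $y=y_i$ and $C=C_i$. We form $\Lambda'$ from $\Lambda$ by replacing
each entry $(\phi,y)$ with the word $C$ laid out from $\phi$. We form
$\Lambda''$ from $\Lambda$ by replacing each entry $(\phi,y)$ with the word
$C$ laid out from $\phi+\lambda_y$, and every other entry $(\phi,z)$ with
$(\phi+\lambda_C,z)$.

By (\ref{len}), each copy of $C$ in $\Lambda'$ lies inside the interval that
was occupied by the corresponding $y$, so $\Lambda'$ is a layer. For
$\Lambda''$, first translate the whole of $\Lambda$ by $\lambda_C$. The
occurrence $(\phi,y)$ then occupies the interval from $\phi+\lambda_C$ to
$\phi+\lambda_C+\lambda_y$, and by (\ref{len}) this contains the interval from
$\phi+\lambda_y$ to $\phi+\lambda_y+\lambda_C$ occupied by the copy of $C$
which replaces it. Thus $\Lambda''$ is a layer too. Neither of them involves
$y$.

As $h(y)$ commutes with $h(C)$, equation (\ref{comm}) shows that $1-t^{|h(C)|}$
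times the value of $\Lambda$ is the value of $\Lambda'$ minus the value of
$\Lambda''$. Therefore replacing every layer $\Lambda$ by $\Lambda'$ with the
same sign and $\Lambda''$ with the opposite sign multiplies the signed sum by
$1-t^{|h(C)|}$. This factor is non zero by (\ref{len}).
\end{proof}

\begin{thm}\label{upper}
If the witnesses of a decreasing chain all belong to one tower of height $d$
then the chain has at most $2^{2d^2+3d}$ equations. In particular the same
bound holds for independent systems.
\end{thm}
\begin{proof}
Note that a subsequence of a decreasing chain is again a decreasing chain,
with the corresponding witnesses. We divide the chain into at most $2^d$
subsequences, according to which of the $y_i$ are sent to $\varepsilon$ by the
witness. For each subsequence we delete these unknowns from the equations and
from the tower, which does not increase the height. Thus it is enough to show
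that a chain with witnesses in $\mathcal H$ has at most $K^{2d}$ equations,
where $K=2^{d+1}$.

We prove by induction on $e$ that if the witnesses $h_1,\ldots ,h_m$ of a
chain $E_1,\ldots ,E_m$ lie in $\mathcal H$, and their length vectors lie in
an affine subspace $S$ of dimension at most $e$, then $m\le K^{2e}$. Apply
Lemma \ref{layers} to $E_1$. As $\Pi(a)=1$ and $\Pi(b)=2$ are constants, we
can collect together the terms whose exponents agree as functions on $S$. The
signed sum at each $h_i$ is then
\begin{equation}\label{sum}
\sum_{\phi\in\Phi}c_\phi\,t^{\phi(\ell(h_i))},
\end{equation}
where $\Phi$ is a finite set of distinct affine functions on $S$ and the
$c_\phi$ are non zero integers, none of which depend on $i$. The set $\Phi$ is
not empty, because $h_1$ fails $E_1$.

From each layer containing a member of $\Phi$ we select the first such member,
thus obtaining a subset $\Phi_0$ of $\Phi$ with $|\Phi_0|\le K$. Since
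$\lambda_{x_1}=\lambda_{x_2}=1$, the exponents in a layer are strictly
increasing at every $\ell(h_i)$. Hence the minimum of $\phi(\ell(h_i))$ over
$\phi\in\Phi$ can only be attained by members of $\Phi_0$. For $i\ge 2$ the
sum (\ref{sum}) vanishes, so this minimum is attained at least twice. We
conclude that each of $\ell(h_2),\ldots ,\ell(h_m)$ lies in one of the sets
\[\{\ell\in S:\phi(\ell)=\psi(\ell)\}\mbox{ for distinct }\phi,\psi\in\Phi_0.\]
There are at most $\binom K2$ of these sets and each is either empty or a
proper affine subspace of $S$. If $e=0$ then they are all empty, so $m\le 1$.
Otherwise the inductive hypothesis gives
$m\le 1+\binom K2K^{2e-2}\le K^{2e}$.
\end{proof}

Thus the longest decreasing chain witnessed by a tower of height $d$ has
between $3^d$ and $2^{2d^2+3d}$ equations. We close with four questions which
these bounds leave open.\\
\hfill\\
1. Is the size of an independent system in $n$ unknowns bounded by a function
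of $n$? This goes back to \cite{cuka}. Corollary \ref{indep} shows that such a
function would have to be at least exponential, whereas Theorem \ref{upper}
shows that a counterexample would need witnesses which do not all belong to
one tower.\\
\hfill\\
2. Can the bound in Theorem \ref{upper} be improved to $c^d$ for some constant
$c$? If so, can we take $c=3$?\\
\hfill\\
3. Our equations are very long: even those in the note at the end of Section 2
are only bounded in length by $2^{O(n^2)}$. Are there exponentially large
independent systems whose equations have length polynomial in $n$?\\
\hfill\\
4. The witnesses in Theorem \ref{main} all have rank 2. How large can an
independent system be if every witness has rank $n-1$, which is the situation
considered in \cite{saa} and \cite{hz}?

\end{document}
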